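\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zee}{{\mathbb Z}}
\newcommand{\Eff}{{\mathbb F}}
\newcommand{\cstarr}{\mathrm{C}^*_r}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fD}{\mathcal{D}}
\newcommand{\fK}{\mathcal{K}}
\newcommand{\fT}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\vphi}{\varphi}
\newcommand{\cc}{\langle c\rangle}

\begin{document}

\title[Traces on compactly generated C*-simple groups]{Existence and non-uniqueness of traces for compactly generated C*-simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

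\begin{abstract}
Let $G$ be a locally compact group whose reduced C*-algebra is simple. If $G$ is discrete, this algebra has exactly one tracial state. In general one might expect a densely defined trace to exist only for unimodular $G$, and to be a multiple of the Plancherel weight. We show that both statements fail, even for compactly generated groups. We construct compactly generated C*-simple groups, both unimodular and non-unimodular, whose reduced C*-algebras admit continuum many pairwise non-proportional traces. The non-unimodular examples can be made to have continuum many KMS states at each inverse temperature in a prescribed bounded interval.
\end{abstract}

\maketitle

\section{Introduction and background}

A locally compact group $G$ is {\it C*-simple} if its reduced C*-algebra $\cstarr(G)$ is simple. For discrete groups, simplicity determines the traces. By the work of Kalantar and Kennedy \cite{kk} and of Breuillard, Kalantar, Kennedy and Ozawa \cite{bkko}, the canonical trace is then the only tracial state.

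Forrest, Spronk and Wiersma \cite{fsw} asked when $\cstarr(G)$ has a tracial state for non-discrete $G$, and settled the compactly generated case. Kennedy and Raum \cite{kr} proved in general that this happens exactly when the amenable radical is open. In particular a non-discrete C*-simple group never has a tracial state. For such groups the problems of existence and uniqueness concern densely defined traces. The obvious candidate is the Plancherel weight, which is a trace precisely when $G$ is unimodular.

Non-discrete C*-simple groups were constructed by Suzuki \cite{suzuki1}, and Raum \cite{raum2} found compactly generated ones among the completions of Baumslag--Solitar groups. Suzuki \cite{suzuki2} later embedded every totally disconnected group as an open subgroup of a C*-simple group. For these groups he proved that the Plancherel weight is the only KMS weight of its inverse temperature, and that there is no trace in the non-unimodular case. Mukohara \cite{mukohara} derived uniqueness of the KMS weight from a Powers-type averaging condition. These results suggest the following.

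\begin{question}\label{question}
Let $G$ be a compactly generated C*-simple group. If $\cstarr(G)$ has a non-zero densely defined trace, must $G$ be unimodular? If $G$ is unimodular, is each such trace a multiple of the Plancherel weight?
\end{question}

We answer both parts in the negative in Section \ref{sec:main}. The examples come from a single C*-simple group $N$ with an automorphism $\theta$. The group $N$ has a continuum of traces, which $\theta$ scales by different factors. It is built in Section \ref{sec:tower} from a group which is isomorphic to a twisted wreath product over itself.

Several ingredients have precedents. Obtaining simplicity from a chain of open subgroups with compact normal subgroups is Suzuki's method \cite{suzuki1}, and the colouring argument in Lemma \ref{lem:switch} is a variant of one in \cite{suzuki2}. Making an inductive limit simple by adding summands of small trace is familiar from Goodearl's algebras \cite{goodearl}. We gain compact generation by a wreath product device in the spirit of \cite{neumann}, and self-similarity by the usual iteration towards a fixed point of a functor \cite{adamek}.

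\subsection{Background}
C*-simple groups are totally disconnected \cite{raum1}. All groups below are second countable, totally disconnected and locally compact. We regard elements of $G$ as multipliers of $\cstarr(G)$. For a compact subgroup $K$, we let $p_K$ be the projection obtained by averaging over $K$. If $K$ is open then $p_K\in\cstarr(G)$, and these projections form an approximate unit as $K$ shrinks to $\{e\}$.

For $K$ compact and open, the {\it Hecke algebra} $p_K\cstarr(G)p_K$ is densely spanned by the elements $p_Kgp_K$. It carries the faithful state $\omega_K(p_Kgp_K)=1_K(g)$. The {\it modular flow} multiplies $p_Kgp_K$ by $\Delta_G(g)^{\pm it}$, and we fix the sign so that $\omega_K$ is a KMS state at inverse temperature $\beta=1$. A KMS state at $\beta=0$ is a tracial state which is invariant under the flow.

All tensor products are minimal. An element of a C*-algebra $A$, or a projection in its multiplier algebra, is {\it full} if it generates $A$ as a closed ideal. An elementary tensor of full elements is full.

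A {\it trace} is a densely defined, lower semicontinuous, tracial weight. Traces are finite on projections. If $G$ is unimodular, each Haar measure $m$ gives a {\it Plancherel trace}, which restricts to $m(K)^{-1}\omega_K$ on each Hecke algebra. We use the following standard facts about algebras with approximate units of projections.
\begin{itemize}
\item Restriction to the corner of a full projection is a bijection on traces. Hence a series of traces converges to a trace if its values at one full projection of $A$ are summable.
\item Traces may be tensored. Compatible traces on an increasing sequence of subalgebras extend to the closure of the union.
\item An invariant trace on $A$, composed with the conditional expectation, is a trace on a reduced crossed product by a discrete group.
\end{itemize}

An {\it enlargement} $G\to G'$ is an embedding of $G$ as a closed subgroup of $G'$, together with a compact subgroup $U$ of $G'$ such that $G$ normalizes $U$, $U\cap G=\{e\}$, and $UG$ is open. We call $U$ the {\it kernel}. Since $\cstarr(G)\cong p_U\cstarr(UG)$, an enlargement induces an embedding
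\[
\cstarr(G)\to\cstarr(G'),\qquad a\mapsto ap_U.
\]
This takes $p_L$ to $p_{UL}$, and a Plancherel trace restricts along it to a Plancherel trace. Enlargements are composed by multiplying their kernels.

\begin{lemma}\label{lem:limit}
Let $G_0\to G_1\to\cdots$ be a sequence of enlargements.

{\bf (i)} There is a group $G_\infty$ with compatible enlargements $G_n\to G_\infty$, whose kernels $U_n$ satisfy $\bigcap_nU_n=\{e\}$ and $\bigcup_nU_nG_n=G_\infty$. These properties determine $G_\infty$ up to a compatible isomorphism.

{\bf (ii)} The union of the algebras $\cstarr(G_n)$ is dense in $\cstarr(G_\infty)$. If each $G_n$ is unimodular, then so is $G_\infty$.
\end{lemma}

\begin{proof}
(i) For $m\geq n$, let $O_{n,m}$ be the open subgroup of $G_m$ given by the composite enlargement $G_n\to G_m$. There are quotient maps $O_{n,m+1}\to O_{n,m}$ with compact kernels. Thus $O_n=\varprojlim_mO_{n,m}$ is locally compact, and is an open subgroup of $O_{n+1}$. Put $G_\infty=\bigcup_nO_n$, and let $U_n$ be the kernel of $O_n\to G_n$. Conversely, in any group with the stated properties we have $U_nG_n/U_m=O_{n,m}$, whence $U_nG_n=O_n$.

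(ii) A locally constant, compactly supported function on $G_\infty$ is $U_n$-invariant and supported in $U_nG_n$ for large $n$. This gives density. Each $U_nG_n$ is open, and is unimodular if $G_n$ is.
\end{proof}

We call $G_\infty$ the {\it limit} of the sequence. For example, let $K$ be a compact open subgroup of $G$ and $I$ a countable set. The restricted product $\prod'_I(G,K)$, in which $K^I$ is open, is the limit of the finite powers of $G$. Its Hecke algebra with respect to $K^I$ is $(p_K\cstarr(G)p_K)^{\otimes I}$.

\section{Main result}\label{sec:main}

\begin{theorem}\label{theo:main}
{\bf (i)} There is a compactly generated, unimodular, C*-simple group $G$ for which $\cstarr(G)$ has continuum many pairwise non-proportional traces.

{\bf (ii)} There is a compactly generated, non-unimodular, C*-simple group $G$ for which $\cstarr(G)$ has continuum many pairwise non-proportional traces.

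{\bf (iii)} Given $r>0$, the group in (ii) may be chosen with a compact open subgroup $K$ such that $p_K\cstarr(G)p_K$ has continuum many KMS states at each $\beta$ in $[-r,r]$.
\end{theorem}

We deduce this from the next result, which is proved in Section \ref{sec:tower}.

\begin{theorem}\label{theo:N}
There are a unimodular C*-simple group $N$ and an automorphism $\theta$ of $N$ with the following properties.

{\bf (i)} For each $\lam$ in $[4,8)$ there is a non-zero trace $\sig_\lam$ on $\cstarr(N)$ with $\sig_\lam\circ\theta=\lam\sig_\lam$. Moreover, $\sig_4$ is a Plancherel trace.

{\bf (ii)} There are a compact set $\Omega\subset N$ and a countable subgroup $\Lambda$, normalizing a compact open subgroup of $N$, such that the sets $\theta^k(g\Omega g^{-1})$, for $k$ in $\Zee$ and $g$ in $\Lambda$, generate $N$.
\end{theorem}

The group $\Lambda$ will not be finitely generated. The following lemma compensates for this.

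\begin{lemma}\label{lem:cptgen}
Let $H$ be a C*-simple group, $K$ a compact open subgroup, and $\Lambda$ a countable subgroup normalizing $K$. Suppose that the $\Lambda$-conjugates of a compact set generate $H$. Then there is a compactly generated C*-simple group $G$, with a compact open subgroup $\tilde K$, such that

{\bf (i)} $G$ is unimodular if and only if $H$ is, and

{\bf (ii)} for each $\beta$, the KMS states of $p_K\cstarr(H)p_K$ at $\beta$ inject into those of $p_{\tilde K}\cstarr(G)p_{\tilde K}$.
\end{lemma}

\begin{proof}
Let $F$ be the free group of rank two. Its commutator subgroup $F'$ is free of infinite rank, so there is a surjection $\pi:F'\to\Lambda$. Put $I=F/F'$. Let $R$ be the group of functions $f:F\to H$ such that
\[
f(st)=\pi(t)^{-1}f(s)\pi(t)\quad\text{for }s\text{ in }F,\ t\text{ in }F',
\]
and such that $f$ takes values in $K$ on all but finitely many cosets of $F'$. A choice of coset representatives identifies $R$ with $\prod'_I(H,K)$. The action of $F$ by left translation permutes the coordinates and conjugates each of them by an element of $\Lambda$. In particular it preserves $\tilde K=K^I$. Let $G=R\rtimes F$. Then (i) is clear.

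The subgroup $F'$ acts on the base coordinate through $\pi$. Hence $G$ is generated by $\tilde K$, the generators of $F$, and a copy of the given compact set in the base coordinate.

Put $B=p_K\cstarr(H)p_K$. The algebra $\cstarr(R)$ is the closure of an increasing union of simple algebras, so it is simple. Thus $p_{\tilde K}$ is full in $\cstarr(G)$, and
\[
p_{\tilde K}\cstarr(G)p_{\tilde K}=B^{\otimes I}\rtimes_rF.
\]
The reduced crossed product of a unital simple C*-algebra by $F$ is simple, by de la Harpe and Skandalis \cite{hs}. So $G$ is C*-simple.

Let $\psi$ be a KMS state of $B$ at $\beta$. For $g$ in $\Lambda$, the unitary $gp_K$ of $B$ is fixed by the modular flow, so conjugation by it preserves $\psi$. Hence $\psi^{\otimes I}$ is an $F$-invariant KMS state of $B^{\otimes I}$. The modular flow of $G$ fixes $F$. So the composition of $\psi^{\otimes I}$ with the conditional expectation is a KMS state at $\beta$, and it restricts to $\psi$ on the base coordinate.
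\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Fix integers $a,b\geq1$. Let $\alpha$ be the automorphism of $N^{a+b}$ which is $\theta$ on the first $a$ factors and $\theta^{-1}$ on the remaining $b$. Put $H=N^{a+b}\rtimes_\alpha\Zee$. The algebra $A=\cstarr(N)^{\otimes(a+b)}$ is simple, and $\cstarr(H)=A\rtimes_\alpha\Zee$.

For $\lam,\mu$ in $[4,8)$, the trace $\sig_{\lam,\mu}=\sig_\lam^{\otimes a}\otimes\sig_\mu^{\otimes b}$ satisfies
\begin{equation}\label{eq:scale}
\sig_{\lam,\mu}\circ\alpha=\lam^a\mu^{-b}\,\sig_{\lam,\mu}.
\end{equation}
These traces are pairwise non-proportional. Indeed, we recover $\lam$ and $\mu$ by applying $\theta$ in the first factor alone and in the last factor alone. The case $\lam=\mu=4$ shows that $H$ is unimodular exactly when $a=b$.

Some of the scalars in (\ref{eq:scale}) differ from $1$, so no non-zero power of $\alpha$ is implemented by a unitary multiplier of $A$. By Kishimoto's theorem \cite[Theorem 3.1]{kishimoto}, $A\rtimes_\alpha\Zee$ is simple.

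By Theorem \ref{theo:N} (ii), the group $\Lambda^{a+b}$ normalizes a compact open subgroup $K$ of $N^{a+b}$. Also, $H$ is generated by the $\Lambda^{a+b}$-conjugates of the compact set consisting of the generator of $\Zee$ and a copy of $\Omega$ in each factor. So Lemma \ref{lem:cptgen} applies, and yields a compactly generated C*-simple group $G$.

Let $E:\cstarr(H)\to A$ be the conditional expectation, and let $\psi_{\lam,\mu}$ be the normalized restriction of $\sig_{\lam,\mu}\circ E$ to $p_K\cstarr(H)p_K$. These states are distinct, since $p_K$ is full in $A$. Let $u$ be the unitary implementing $\alpha$. For $x$ in $p_KAu^np_K$ and $y$ in $p_K\cstarr(H)p_K$, (\ref{eq:scale}) gives
\begin{equation}\label{eq:kms}
\psi_{\lam,\mu}(xy)=(\lam^a\mu^{-b})^n\,\psi_{\lam,\mu}(yx).
\end{equation}

{\bf (i)} Take $a=b=1$. Then $G$ is unimodular, and each $\psi_{\lam,\lam}$ is tracial. By Lemma \ref{lem:cptgen}, a Hecke algebra of $G$ has continuum many tracial states. It is a full corner, so they extend to pairwise non-proportional traces on $\cstarr(G)$.

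{\bf (ii)} and {\bf (iii)} Take $a=b+1$, so that $G$ is not unimodular. We have $\psi_{4,4}=\omega_K$, for which the scalar $\lam^a\mu^{-b}$ equals $4$. Hence (\ref{eq:kms}) says that $\psi_{\lam,\mu}$ is a KMS state at $\beta$ whenever $\lam^{b+1}\mu^{-b}=4^\beta$. On the square $(4,8)^2$, the function $\lam^{b+1}\mu^{-b}$ takes each value in $(2^{2-b},2^{b+3})$ continuum many times. So there are continuum many KMS states whenever
\[
1-\frac b2<\beta<\frac{b+3}2.
\]
Choose $b>2r+2$ and apply Lemma \ref{lem:cptgen} to obtain (iii). The case $\beta=0$ gives (ii).
\end{proof}

A non-zero trace on a simple C*-algebra is faithful, which gives the following.

\begin{corollary}
There is a compactly generated non-unimodular group whose reduced C*-algebra is simple and stably finite.
\end{corollary}

\begin{remark}
Phase transitions for the modular flow of a Hecke algebra go back to Bost and Connes \cite{bc}, whose underlying group is amenable. Theorem \ref{theo:main} (iii) shows that simplicity of the whole reduced group C*-algebra does not rule them out, even at the temperature of the Plancherel weight.

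We have not classified the traces of our examples, nor characterized the C*-simple groups which admit a trace. Together with \cite{suzuki2}, Theorem \ref{theo:main} (ii) shows that non-unimodularity decides the matter in neither direction.
\end{remark}

\section{A self-similar group}\label{sec:tower}

We first embed a group $G$ into a group $D$ with a central involution $c$, which acts as a switch. Where $c=1$, each non-zero element of $\cstarr(G)$ becomes full. Where $c=-1$, each trace on $\cstarr(G)$ survives. We then combine three copies of $D$ so that at least one switch always has the value $1$, and iterate.

\subsection{Twisted wreath products}
Given a central involution $c$ in a group $\Theta$, write $x_\pm=\frac12(1\pm c)x$ for $x$ in $\cstarr(\Theta)$. Thus $\cstarr(\Theta)=\cstarr(\Theta)_+\oplus\cstarr(\Theta)_-$.

A {\it signed triple} $(\Theta,K,c)$ consists of a unimodular group $\Theta$, a compact open subgroup $K$, and a central involution $c\notin K$, such that
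\begin{itemize}
\item $p_K$ is full in $\cstarr(\Theta)$, and
\item each normal subgroup of $\Theta$ contained in $\cc K$ lies in $\cc$.
\end{itemize}
We put $\fB_\pm=p_K\cstarr(\Theta)_\pm p_K$.

Let $X$ be a non-empty countable set. In $\prod'_X(\Theta,K)$, consider the finitely supported families in $\cc$ whose product is $e$. They form a central subgroup which meets $K^X$ trivially, and so is discrete. Let $\Theta^{[X]}$ be the quotient by this subgroup. The copies of $c$ are identified to one central involution, again called $c$. The group $C=K^X$ embeds in $\Theta^{[X]}$ as a compact open subgroup not containing $c$.

Now let $G$ be unimodular, and let $L$ be a compact open subgroup with trivial core, so that $G$ acts faithfully on $X=G/L$. Put
\[
D=\Theta^{[X]}\rtimes G,\qquad \fD_\pm=\cstarr(D)_\pm.
\]
Then $D$ is unimodular, and $G\to D$ is an enlargement with kernel $C$.

\begin{lemma}\label{lem:wreath}
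{\bf (i)} The multiplier $p_C$ of $\cstarr(D)$ is full. There are isomorphisms
\[
p_C\fD_\pm p_C\cong\fB_\pm^{\otimes X}\rtimes_rG,
\]
where $G$ permutes the tensor factors, which take $(ap_C)_\pm$ to $a$ for $a$ in $\cstarr(G)$.

{\bf (ii)} Each normal subgroup of $D$ contained in $\cc CL$ lies in $\cc$.
\end{lemma}

\begin{proof}
(i) For a finite non-empty $Y\subseteq X$, the group $\Theta^{[Y]}$ is the quotient of $\Theta^Y$ by a finite central subgroup. The characters of $\cc^Y$ which are trivial on that subgroup are those taking the same value on every copy of $c$. So $\cstarr(\Theta^{[Y]})_\pm=\cstarr(\Theta)_\pm^{\otimes Y}$.

The group $\Theta^{[X]}$ is the limit of the groups $\Theta^{[Y]}$, and the connecting maps tensor with copies of $(p_K)_\pm$. Since $p_K$ is full, $p_C$ is full in $\cstarr(\Theta^{[X]})$, and its corner is $\fB_+^{\otimes X}\oplus\fB_-^{\otimes X}$. Finally, $\cstarr(D)=\cstarr(\Theta^{[X]})\rtimes_rG$ and $p_C$ is $G$-invariant.

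(ii) Such a subgroup has trivial image in $G$, as $L$ has trivial core. So it lies in $\cc C$. Each of its coordinate projections to $\Theta/\cc$ is a normal subgroup inside the image of $K$, and hence is trivial.
\end{proof}

\begin{lemma}\label{lem:triple}
There is a signed triple $(\Theta,K,c)$ such that

{\bf (i)} $\fB_-$ has a character;

{\bf (ii)} $\fB_+$ contains arbitrarily large finite families of mutually orthogonal full projections; and

{\bf (iii)} some countable subgroup $\Lambda$ normalizes a compact open subgroup of $\Theta$, and the $\Lambda$-conjugates of a compact set generate $\Theta$.
\end{lemma}

\begin{proof}
Let $\Eff_4=\{0,1,\zeta,\zeta^2\}$, let $k=\Eff_4(x)$ be the field of rational functions, and put
\[
\Lambda=\{g\in\GL_2(k):\det g\in\Eff_4^\times\}=\SL_2(k)\times\Eff_4^\times.
\]
The group $\SL_2(k)$ is simple and non-amenable. A linear group with trivial amenable radical is C*-simple \cite{bkko}. So each non-zero element of $\cstarr(\SL_2(k))$ is full in $\cstarr(\Lambda)$.

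Let $V$ be the compact dual of the discrete group $k^2$. Let $w_0=0$, let $w_1,w_2$ be the standard basis, and put $w_3=w_1+w_2$. Let $e_i\in\cstarr(V)=c_0(k^2)$ be the minimal projection at $w_i$. Since $\Lambda$ is transitive on $k^2\setminus\{0\}$,
\begin{equation}\label{eq:twoorbits}
\cstarr(V\rtimes\Lambda)=\cstarr(\Lambda)\oplus\bigl(\fK\otimes\cstarr(P)\bigr).
\end{equation}
Here $\fK$ denotes the compact operators on $\ell^2(k^2\setminus\{0\})$, and $P\cong k\rtimes\Eff_4^\times$ is the stabilizer of $w_1$. The projection $e_0$ is the unit of the first summand, and $e_1$ is full in the second, with corner $\cstarr(P)$.

Write $u(b)=\left[\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right]$ and $s=u(1)$. The involution $s$ fixes $w_1$ and exchanges $w_2$ and $w_3$. Let $V_0\leq V$ be the annihilator of $\{w_0,\dots,w_3\}$, and put
\[
\Theta_1=(V\rtimes\Lambda)\times\cc,\qquad K_1=V_0\rtimes\langle sc\rangle.
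\]
Each summand $\cstarr(\Theta_1)_\pm$ is a copy of (\ref{eq:twoorbits}), in which $p_{K_1}$ becomes
\[
q_\pm=(e_0+e_1+e_2+e_3)\,\frac{1\pm s}2.
\]
The projection $e_0\frac{1\pm s}2$ is full in the first summand of (\ref{eq:twoorbits}). The projection $(e_2+e_3)\frac{1\pm s}2$ is full in the second, because its compression by $e_2$ is $\frac12e_2$. So $p_{K_1}$ is full.

A normal subgroup of $V\rtimes\Lambda$ inside $V_0\rtimes\langle s\rangle$ has trivial image in $\Lambda$. It then annihilates the orbit of $w_1$, and so is trivial. Thus $(\Theta_1,K_1,c)$ is a signed triple. Denote its two corners by $\fB_{1,\pm}$.

As $P$ is amenable, its trivial character gives a representation of (\ref{eq:twoorbits}) on $\ell^2(k^2\setminus\{0\})$. There $q_-$ is the projection onto the line through $\delta_{w_2}-\delta_{w_3}$. So $\fB_{1,-}$ has a character.

The involutions $u(1),u(\zeta),u(\zeta^2)$ are conjugate in $P$ and have product $e$. Hence $s$ does not act as $-1$ in any non-zero representation of $P$, which means that $\frac{1+s}2$ is full in $\cstarr(P)$. It follows that
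\begin{align*}
f_1&=e_0\,\frac{1+s}2\,\frac{1+u(\zeta)}2+e_1\,\frac{1+s}2,\\
f_2&=e_0\,\frac{1+s}2\,\frac{1-u(\zeta)}2+(e_2+e_3)\,\frac{1+s}2
\end{align*}
are orthogonal full projections in $\fB_{1,+}$.

Now let $\Theta=\Theta_1^{[\Zee]}\rtimes\Zee$ and $K=K_1^\Zee$. By Lemma \ref{lem:wreath}, with $G=\Zee$ and $L$ trivial, $(\Theta,K,c)$ is a signed triple, and $\fB_\pm=\fB_{1,\pm}^{\otimes\Zee}\rtimes\Zee$. The tensor power of a character is shift-invariant, and so extends to a character of $\fB_-$. This gives (i). The projections $f_{i_1}\otimes\dots\otimes f_{i_n}$ give (ii).

For (iii), place $\Lambda$ in the coordinate $0$. It normalizes the compact open subgroup $V\times K_1^{\Zee\setminus\{0\}}$. It is generated by the conjugates of a finite subset, since $\SL_2(k)$ is simple. Together with $K$, $V$, $c$ and the shift, it generates $\Theta$.
\end{proof}

We fix this triple from now on, and form $D$ from it.

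\begin{lemma}\label{lem:switch}
Let $G$ be unimodular and $L$ a compact open subgroup with trivial core.

{\bf (i)} For each non-zero $a$ in $\cstarr(G)$, the element $(ap_C)_+$ is full in $\fD_+$.

{\bf (ii)} For each trace $\tau$ on $\cstarr(G)$, there is a trace $\tilde\tau$ on $\fD_-$ with $\tilde\tau((ap_C)_-)=\tau(a)$ for positive $a$ in $\cstarr(G)$.
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:wreath}, it suffices to show that the closed ideal $J$ generated by $a$ in $\fB_+^{\otimes X}\rtimes_rG$ is the whole algebra.

The pointwise stabilizers of finite subsets of $X$ form a neighbourhood base at $e$. Choose a finite $X_0\subseteq X$, with pointwise stabilizer $L_0$, such that $b=p_{L_0}a^*ap_{L_0}\neq0$. Rescale so that $\omega_{L_0}(b)=1$. Then there is
\[
b'=p_{L_0}+\sum_{i=1}^n\gamma_i\,p_{L_0}g_ip_{L_0},\qquad g_i\notin L_0,
\]
with $\|b-b'\|<1$. Put $S=\bigcup_iL_0g_iL_0$.

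Let $X_1$ be any finite $L_0$-invariant set containing $X_0\cup SX_0$. Let $L_1$ be its pointwise stabilizer, and put $m=[L_0:L_1]$. Choose mutually orthogonal full projections $f_x$ in $\fB_+$, for $x$ in $X_1$, and put
\[
q=\bigotimes_{x\in X_1}f_x.
\]
If $g$ sends some point of $X_1$ to a different point of $X_1$, then $qgq=0$. This applies to each $g$ in $S$ and to each $g$ in $L_0\setminus L_1$. Since $L_1$ commutes with $q$, we obtain
\[
qb'q=qp_{L_0}q=\frac1m\,qp_{L_1}.
\]
In particular $\|qp_{L_0}\|^2=1/m$. As $b-b'$ lies in the corner of $p_{L_0}$, we have $\|q(b-b')q\|<1/m$. So $qbq$ is invertible in the corner of $qp_{L_1}$, and $qp_{L_1}\in J$.

The projection $q$ is full in $\fB_+^{\otimes X_1}$, which commutes with $p_{L_1}$. Hence $p_{L_1}\in J$. Since $X_1$ may be taken arbitrarily large, $J$ contains an approximate unit.

(ii) The tensor power of a character of $\fB_-$ is $G$-invariant. It induces a homomorphism $\fB_-^{\otimes X}\rtimes_rG\to\cstarr(G)$ which is the identity on $\cstarr(G)$. Compose this with $\tau$, and extend from the full corner $p_C\fD_-p_C$.
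\end{proof}

\subsection{The inductive step}
A {\it marked group} $(G,M,L)$ is a unimodular group $G$ with compact open subgroups $L\leq M$, such that $[M:L]=4$ and $L$ has trivial core. We let $\vphi$ be its Plancherel trace with $\vphi(p_L)=1$, so that $\vphi(p_M)=\frac14$.

Given a marked group, form $D=\Theta^{[G/L]}\rtimes G$ and put
\[
E=D^3/\langle(c,c,c)\rangle,\qquad \fT(G)=E\rtimes\langle\rho\rangle,
\]
where $\rho$ has order $3$ and permutes the factors cyclically. The image $Z$ of $\cc^3$ is a central subgroup of $E$ of order $4$. The group $(CG)^3$ embeds in $E$ as an open subgroup which meets $Z$ trivially. We set
\begin{equation}\label{eq:marking}
L'=CM\times CL\times CL,\qquad M'=ZL'.
\end{equation}

A normal subgroup of $\fT(G)$ contained in $L'$ is $\rho$-invariant, so it lies in $(CL)^3$. Apply Lemma \ref{lem:wreath} (ii) to the coordinate projections of its preimage in $D^3$. We see that it lies in $Z\cap L'=\{e\}$. Thus $(\fT(G),M',L')$ is again a marked group. Let $\vphi'$ be its normalized Plancherel trace.

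Inclusion in the first factor is an enlargement $j:G\to\fT(G)$, with kernel $C\times CL\times CL$. We also write $j$ for the induced embedding of C*-algebras. We have
\begin{equation}\label{eq:sectors}
\begin{split}
\cstarr(E)={}&(\fD_+\otimes\fD_+\otimes\fD_+)\oplus(\fD_+\otimes\fD_-\otimes\fD_-)\\
&\oplus(\fD_-\otimes\fD_+\otimes\fD_-)\oplus(\fD_-\otimes\fD_-\otimes\fD_+),
\end{split}
\end{equation}
and $p_Z$ is the central projection onto the first summand. The component of $j(a)$ in the summand with signs $\epsilon_1,\epsilon_2,\epsilon_3$ is
\begin{equation}\label{eq:j}
(ap_C)_{\epsilon_1}\otimes(p_Lp_C)_{\epsilon_2}\otimes(p_Lp_C)_{\epsilon_3}.
\end{equation}
Observe that $j(p_M)=p_{L'}$, and hence $\vphi'\circ j=4\vphi$.

\begin{lemma}\label{lem:step}
Let $(G,M,L)$ be a marked group.

{\bf (i)} Suppose that $p_L$ is full in $\cstarr(G)$. Then $j(a)$ is full in $\cstarr(\fT(G))$ for each non-zero $a$ in $\cstarr(G)$. In particular, $p_{L'}$ is full.

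{\bf (ii)} For each trace $\tau$ on $\cstarr(G)$ with $\tau(p_L)>0$, there is a trace $\tau^+$ on $\cstarr(\fT(G))$ such that
\begin{gather*}
\tau^+\circ j=\tau+\tfrac12\tau(p_L)\,\vphi,\\
\tau^+(p_{M'})=0,\qquad \tau^+(p_{L'})=\tau(p_M)+\tfrac18\tau(p_L).
\end{gather*}
\end{lemma}

\begin{proof}
(i) By the hypothesis and Lemma \ref{lem:wreath}, $(p_Lp_C)_\pm$ is full in $\fD_\pm$. By Lemma \ref{lem:switch} (i), the element (\ref{eq:j}) is therefore full in its summand whenever $\epsilon_1=+$. So the ideal generated by $j(a)$ contains the first two summands of (\ref{eq:sectors}). Conjugation by $\rho$ gives the other two. Finally, $\cstarr(E)$ contains an approximate unit for $\cstarr(\fT(G))$.

(ii) Let $\tilde\tau$ be given by Lemma \ref{lem:switch} (ii). Let $\psi$ be the Plancherel trace on $\fD_+=\cstarr(D/\cc)$, normalized so that $\psi((ap_C)_+)=\vphi(a)$. Consider the trace
\[
\frac1{2\tau(p_L)}\bigl(\psi\otimes\tilde\tau\otimes\tilde\tau+\tilde\tau\otimes\psi\otimes\tilde\tau+\tilde\tau\otimes\tilde\tau\otimes\psi\bigr)
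\]
on the last three summands of (\ref{eq:sectors}), extended by zero on the first. It is $\rho$-invariant, so it extends to a trace $\tau^+$ on $\cstarr(\fT(G))$. By (\ref{eq:j}),
\[
\tau^+(j(a))=\frac{\vphi(a)\tau(p_L)^2+2\tau(a)\tau(p_L)}{2\tau(p_L)}.
\]
This is the first formula. The second holds because $p_{M'}\leq p_Z$. The third is the first one evaluated at $p_M$.
\end{proof}

\subsection{A fixed point}
In the next lemma, $\Theta$ denotes the copy of $\Theta$ in $\fT(G)$ which sits at the point $L$ of $G/L$, in the first factor of $E$.

\begin{lemma}\label{lem:fixed}
There is a marked group $(G,M,L)$ which is isomorphic, as a marked group, to $(\fT(G),M',L')$, and for which $p_L$ is full. The isomorphism may be chosen so that, identifying the two groups, $G$ is generated by $L$ and the sets $j^n(\Theta\cup\{\rho\})$, $n\geq0$.
\end{lemma}

\begin{proof}
Call an enlargement $G_1\to G_2$ of marked groups, with kernel $U$, {\it marked} if $L_2=UL_1$ and $M_2=UM_1$. In this case $X_1=G_1/L_1=UG_1/L_2$ is a subset of $X_2=G_2/L_2$, and $U$ fixes it pointwise. Hence the inclusion
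\[
D_1=\Theta^{[X_1]}\rtimes G_1\to D_2=\Theta^{[X_2]}\rtimes G_2
\]
is an enlargement with kernel $U^D=K^{X_2\setminus X_1}\rtimes U$. It satisfies $C_2L_2=U^DC_1L_1$ and $C_2M_2=U^DC_1M_1$. By (\ref{eq:marking}), it induces a marked enlargement $\fT(G_1)\to\fT(G_2)$ with kernel $(U^D)^3$. This construction respects composition, so $\fT$ is a functor for marked enlargements.

Now let $G_0=M_0=(\Zee/2\Zee)^2$ and $L_0=\{e\}$, and put $G_{n+1}=\fT(G_n)$. Identify $G_0$ with the subgroup $Z$ of $G_1$. With kernel $L_1$, this is a marked enlargement $s_0:G_0\to G_1$. Put $s_{n+1}=\fT(s_n)$. Note that these enlargements differ from $j$.

Let $G$ be the limit of the sequence $(s_n)$, with kernels $U_n$. The subgroups $L=U_nL_n$ and $M=U_nM_n$ do not depend on $n$. The core of $L$ has trivial image in each $G_n$, so it lies in $\bigcap_nU_n=\{e\}$. Thus $(G,M,L)$ is a marked group, and the enlargements $G_n\to G$ are marked.

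By Lemma \ref{lem:step} (i) and induction, $p_{L_n}$ is full in $\cstarr(G_n)$ for each $n$. Its image in $\cstarr(G)$ is $p_L$. So $p_L$ is full, by Lemma \ref{lem:limit} (ii).

Applying $\fT$ gives compatible marked enlargements $G_{n+1}\to\fT(G)$, with kernels $(K^{X\setminus X_n}\rtimes U_n)^3$. Here $X=G/L$ is the increasing union of the sets $X_n=G_n/L_n$. So these kernels have trivial intersection. The corresponding open subgroups exhaust $\fT(G)$, since an element of $\Theta^{[X]}$ has only finitely many coordinates outside $K$. By Lemma \ref{lem:limit} (i), there is an isomorphism of marked groups $G\cong\fT(G)$ which carries $G_{n+1}$ onto $\fT(G_n)$ for each $n$.

Let $J$ be the subgroup generated by $L$ and the sets $j^n(\Theta\cup\{\rho\})$. As a group homomorphism, $j$ maps $L$ into $L'=L$. Hence $j(J)\subseteq J$. The group $G_0=Z$ is contained in the group generated by $\Theta$ and $\rho$. Moreover, $G_{n+1}=\fT(G_n)$ is generated by $j(G_n)$, $\Theta$, $\rho$ and the subgroup $K^{X_n}$ of $L$. By induction, $J$ contains every $G_n$. As $U_n\subseteq L$, we conclude that $J=G$.
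\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:N}]
Let $G=\fT(G)$ be as in Lemma \ref{lem:fixed}, so that $j$ is an enlargement from $G$ to itself. Let $N$ be the limit of
\[
G\xrightarrow{\ j\ }G\xrightarrow{\ j\ }G\xrightarrow{\ j\ }\cdots,
\]
with enlargements $\iota_n:G\to N$ satisfying $\iota_n=\iota_{n+1}\circ j$. It is unimodular. The sequence $(\iota_{n+1})$ also presents $N$ as this limit. So there is an automorphism $\theta$ of $N$ with $\theta\circ\iota_{n+1}=\iota_n$, and then $\theta\circ\iota_n=\iota_n\circ j$.

Put $A_n=\iota_n(\cstarr(G))$. A non-zero closed ideal of $\cstarr(N)$ meets $A_n$ non-trivially for all large $n$. By Lemma \ref{lem:step} (i), it then contains $A_{n+1}$ for all large $n$. So $N$ is C*-simple.

{\bf (i)} Suppose that $\sig$ is a non-zero trace on $\cstarr(G)$ with $\sig\circ j=\lam\sig$. Then the traces $\lam^{-n}\sig\circ\iota_n^{-1}$ on the algebras $A_n$ are compatible. They define a trace $\sig_\lam$ on $\cstarr(N)$ with $\sig_\lam\circ\theta=\lam\sig_\lam$. For $\lam=4$ we take $\sig=\vphi$, and obtain a Plancherel trace.

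Let $4<\lam<8$. Using Lemma \ref{lem:step} (ii), define traces on $\cstarr(G)$ by $\tau_0=\vphi^+$ and $\tau_{n+1}=\tau_n^+$. Inductively we find that
\[
\tau_n(p_M)=0\qquad\text{and}\qquad\tau_n(p_L)=\frac38\cdot8^{-n},
\]
so the recursion is well defined. Since $p_L$ is full and $\lam<8$, the series
\[
\eta=\sum_{n=0}^\infty\lam^n\tau_n
\]
converges to a trace. We have $\tau_0\circ j=\frac32\vphi$, and therefore
\begin{align*}
\eta\circ j&=\frac32\vphi+\sum_{n=0}^\infty\lam^{n+1}\Bigl(\tau_n+\frac12\tau_n(p_L)\,\vphi\Bigr)\\
&=\lam\eta+\frac{3+\lam\eta(p_L)}2\,\vphi.
\end{align*}
Since $\lam>4$, the number
\[
t=\frac{3+\lam\eta(p_L)}{2(\lam-4)}
\]
is positive. As $\vphi\circ j=4\vphi$, the trace $\sig=\eta+t\vphi$ satisfies $\sig\circ j=\lam\sig$.

{\bf (ii)} Regard $G$ as a subgroup of $N$ by means of $\iota_0$, and let $U$ be the kernel of $\iota_0$. Then $N=\bigcup_n\theta^{-n}(UG)$, and $\theta$ agrees with $j$ on $G$. By Lemma \ref{lem:fixed}, $N$ is generated by the $\theta$-translates of $UL\cup\Theta\cup\{\rho\}$. Let $\Omega$ consist of $UL$, $\rho$, and the compact subset of $\Theta$ from Lemma \ref{lem:triple} (iii). Together with the subgroup $\Lambda$ of $\Theta$, it has the required generating property.

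It remains to find a compact open subgroup normalized by $\Lambda$. Let $K^\flat$ be a compact open subgroup of $\Theta$ which $\Lambda$ normalizes, and let $x_0$ be the point $L$ of $X=G/L$. The copy of $\Theta$ at $x_0$ commutes with $L$ inside $D$. So $\Lambda$ normalizes the image in $\fT(G)=G$ of
\[
\bigl((K^\flat\times K^{X\setminus\{x_0\}})\rtimes L\bigr)\times CL\times CL,
\]
which is compact and open. The product of this subgroup with $U$ is a compact open subgroup of $N$ normalized by $\Lambda$.
\end{proof}

\begin{remark}
The term $\frac12\tau(p_L)\vphi$ in Lemma \ref{lem:step} (ii) comes from the factor whose switch has the value $1$, which is the factor that gives simplicity. If its weight were comparable from one level to the next, these contributions would overwhelm $\tau$ and leave only the Plancherel trace. Self-similarity prevents us from choosing smaller weights at later levels. Instead, the marking (\ref{eq:marking}) makes $\tau_n(p_L)$ decay like $8^{-n}$, while the Plancherel trace is rescaled only by $4$ at each level. The gap between these two rates is the interval $[4,8)$ of Theorem \ref{theo:N}.
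\end{remark}

\end{document}
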